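# Optimal Control of Stationary Many-Electron States: A density functional with guaranteed stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal control within time-dependent density-functional theory needs target functionals that involve only the one-particle density. Kammerlander, Castro and Marques added a penalty on the final current and observed, for one electron, that the optimized density oscillates less after the pulse. We replace this penalty by the work done by the pulse and by two echo sequences, in which the pulse is followed by its mirror image in time. The resulting cost is an explicit functional of the density. For any number of interacting electrons with a nondegenerate ground state, we prove that it bounds the population missing from an excited target level, the squared density error and the squared current. The bounds have explicit constants and hold at all times after the pulse. For a nondegenerate level and pulses of bounded area, the cost is equivalent to the squared distance from the target wavefunction in the energy norm. Exact examples show that a current penalty gives no such guarantee, even when it is imposed over a time interval.

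## I. Introduction

A basic task of quantum control [1] is to bring a system into an excited state in which it remains once the laser is off. Quantum optimal control theory (QOCT) [2] normally does this by maximizing the overlap with the target wavefunction. Beyond a few electrons, neither that wavefunction nor the propagated one can be computed.

Time-dependent density-functional theory (TDDFT) [3] works with the density instead. It has recently received a rigorous foundation for spatially analytic data on the torus [4]. It has also been combined with QOCT [5], and optimal controls are known to exist for Kohn-Sham models [6]. The target, however, must then be expressed through the density, and reaching the right density at one instant does not make it stay.

Kammerlander, Castro and Marques (KCM) [7] therefore proposed to maximize

$$
O_1+O_2=-\int\Big[\sqrt{n(\mathbf r,T)}-\sqrt{n_{\rm tg}(\mathbf r)}\Big]^2d\mathbf r-w_c\int|\mathbf j(\mathbf r,T)|^2d\mathbf r. \tag{1}
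$$

In three one-electron simulations the current term reduced the later oscillations. They gave no bound on these oscillations. Moreover, $O_2$ contains the transverse current, which the Kohn-Sham system is not known to reproduce.

Other approaches use the density over an interval. Time-dependent targets [8] constrain it during that interval only. Rohringer, Peter and Burgdörfer [9] extract populations from its time average, which requires a long-time limit, a truncated set of final states and the densities of all those states. Pineau, Ramos and Taylor [10] proved that the density on an interval determines a one-particle wavefunction in one dimension, and that this fails in higher dimensions. We know of no explicit finite-time density functional that has been shown to guarantee a stationary excited state of interacting electrons.

Here we construct one. The pulse is followed, after a delay, by its time reverse. A real stationary state is then returned to the ground state whatever the delay, and the field does no net work. That work is determined by the dipole moment. We show that two delays, together with the work of the pulse itself and the term $O_1$, give a global minimum principle for the target state.

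Several ingredients are known. Quan and Zurek [11] used a reversed protocol with a waiting time to test adiabaticity. Schiffer, Tura and Cirac [12] used backward sweeps and free evolution to estimate closeness to an eigenstate. Bounding a ground-state overlap by the energy goes back to Eckart [13]. Established minimum principles for excited states use $H_0^2$ [14], overlaps with lower states [15], or energy gradients combined with properties that single out the state [16], and all of these need a wavefunction. Our contribution is a functional of the density alone, with global two-sided bounds that allow for degenerate levels and a continuum.

Section II defines the functional and proves the bounds. Section III treats analytically two systems of Ref. [7] and a two-electron ring, and Section IV concludes. We work in atomic units.

## II. Formalism

We consider $N$ electrons in one, two or three dimensions, with

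$$
H(t)=H_0-\mu\,\epsilon(t),\qquad H_0=\sum_i\Big[-\tfrac12\nabla_i^2+V(\mathbf r_i)\Big]+\sum_{i<k}w(\mathbf r_i-\mathbf r_k). \tag{2}
$$

Here $\mu=\sum_i\mathbf e\cdot\mathbf r_i$ for a real unit vector $\mathbf e$. The operator $H_0$ is self-adjoint and bounded below on the antisymmetric functions of fixed total spin and spin projection. The potentials are real, so $H_0$ commutes with complex conjugation. A *pulse* is a continuous real function $\epsilon$ on $[0,T]$ that vanishes at both ends. It takes the ground state $\Psi_0$ to $\psi=\Psi(T)$. We make two assumptions.

**(A1)** The ground state is nondegenerate, and we take it real. Up to the target energy $E$, the spectrum consists of isolated eigenvalues $E_0<E_1<\dots<E_K=E$ of finite multiplicity, with $K\ge1$.

We set $\Delta=E_1-E_0$ and $\Omega=E-E_0$. Let $\gamma$ be the smallest distance from one of these levels to the rest of the spectrum, so that $0<\gamma\le\Delta\le\Omega$. The energy norm is defined by $\|\xi\|_*^2=\langle\xi|H_0-E_0+\Omega|\xi\rangle\ge\Omega\|\xi\|^2$.

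**(A2)** There is a constant $c$ such that $\sum_i\|\nabla_i\xi\|^2\le c^2\|\xi\|_*^2$ for all $\xi$ of finite energy.

The second assumption holds for Coulomb systems and for potentials that are bounded below.

To define the dynamics, put $A(t)=\int_0^t\epsilon$ and $P=-i\sum_i\mathbf e\cdot\nabla_i$. The substitution $\Psi=e^{iA\mu}\tilde\Psi$ turns $H(t)$ into $e^{-iA\mu}H_0e^{iA\mu}=H_0+AP+NA^2/2$. By (A2), these operators are self-adjoint on the common domain $D(H_0)$ and strongly continuously differentiable in $t$ there. Such a family has a unique unitary propagator that preserves the domain [17]. Differentiating its expectation value gives, for every solution $\xi(t)$ in the domain,

$$
\frac{d}{dt}\langle\xi|H_0|\xi\rangle=\epsilon(t)\,\langle\xi|P|\xi\rangle. \tag{3}
$$

The energy absorbed from a pulse is therefore

$$
W[\epsilon]=\langle\psi|H_0-E_0|\psi\rangle=\int dt\,\epsilon(t)\!\int\mathbf e\cdot\mathbf j(\mathbf r,t)\,d\mathbf r=-\int dt\,\dot\epsilon(t)\!\int\mathbf e\cdot\mathbf r\;n(\mathbf r,t)\,d\mathbf r. \tag{4}
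$$

The last form follows from the continuity equation for smooth pulses and a finite dipole moment. It shows that $W$ is an explicit density functional.

The *echo* of $\epsilon$ with delay $s\ge0$ is the pulse

$$
\epsilon_s(t)=\begin{cases}\epsilon(t),&0\le t\le T,\\ 0,&T\le t\le T+s,\\ \epsilon(2T+s-t),&T+s\le t\le 2T+s.\end{cases} \tag{5}
$$

We fix a frequency $\Lambda>\Omega$ and use $M\ge2$ delays $s=0,\pi/\Lambda,\dots,(M-1)\pi/\Lambda$. With sums running over these delays, define

$$
\overline W=\frac1M\sum_sW[\epsilon_s],\qquad G(\omega)=\Big|\frac1M\sum_se^{-i\omega s}\Big|,\qquad \kappa=1-\max_{\gamma\le\omega\le\Lambda}G(\omega). \tag{6}
$$

Since $G=1$ only at multiples of $2\Lambda$, we have $0<\kappa\le1$. For $M=2$, one finds $\kappa=1-\cos(\pi\gamma/2\Lambda)\ge(\gamma/\Lambda)^2$. For $M\ge2\Lambda/\gamma$, the bound $G(\omega)\le\Lambda/(M\omega)$ on $(0,\Lambda]$ gives $\kappa\ge1/2$.

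We compare densities by the distance

$$
h(n,n')=N^{-1/2}\big\|\sqrt n-\sqrt{n'}\big\|_{L^2}\le\sqrt2 .
$$

The quantity $\sqrt{n_\xi(\mathbf r)/N}$ is the norm of $\xi$ in all variables other than $\mathbf r_1=\mathbf r$. The reverse triangle inequality thus gives

$$
h(n_\xi,n_{\xi'})\le\|\xi-\xi'\|. \tag{7}
$$

We abbreviate $h_T=h(n(T),n_{\rm tg})$, so that $O_1=-Nh_T^2$. The cost we propose to minimize is

$$
\boxed{\;\mathcal C[\epsilon]=W[\epsilon]-\Omega+a\,h_T^2+b\,\overline W\;} \tag{8}
$$

with positive weights $a$ and $b$. The constant $\Omega$ does not affect the optimal pulse.

The weights depend on one more number. Let $h_0$ be the smallest distance from $n_{\rm tg}$ to the density of a real normalized eigenfunction with energy below $E$. We need $h_0>0$. This is automatic, by compactness, when $E$ is the lowest level containing a real state of density $n_{\rm tg}$. The following theorem also allows $n_{\rm tg}$ to be merely an approximation to such a density.

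**Theorem 1.** *Assume (A1), (A2) and $h_0>0$, and choose*

$$
\Lambda\ge\Omega\Big(1+\frac{12}{h_0^2}\Big),\qquad a\ge\frac{6\Omega}{h_0^2},\qquad b\ge\frac{18\,\Omega}{\kappa\Delta h_0^2}. \tag{9}
$$

*Then every pulse, of any duration and intensity, satisfies*

$$
\tfrac12\mathcal R\le\mathcal C\le\mathcal R,\qquad \mathcal R=\langle\psi|\,|H_0-E|\,|\psi\rangle+a\,h_T^2+b\,\overline W. \tag{10}
$$

*Let $F$ be the population of the level $E$ in $\psi$. If the system evolves without a field after time $T$, then*

$$
1-F\le\frac{2\,\mathcal C}{\gamma}, \tag{11a}
$$

$$
\sup_{t\ge T}h\big(n(t),n_{\rm tg}\big)^2\le\frac{9\,\mathcal C}{\gamma}, \tag{11b}
$$

$$
\sup_{t\ge T}\Big(\int|\mathbf j(\mathbf r,t)|\,d\mathbf r\Big)^2\le36\,c^2N\Omega\,\frac{\mathcal C}{\gamma}. \tag{11c}
$$

The echoes serve only to evaluate the cost. The bounds (11) concern the system after the original pulse.

We first determine what the echoes measure. Let $\Pi(B)$ be the spectral projections of $H_0$, let $\sigma(B)=\|\Pi(B)\psi\|^2$ be the energy distribution of $\psi$, and put $p_k=\sigma(\{E_k\})$. For each $k\le K$ write

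$$
\Pi(\{E_k\})\psi=e^{i\beta_k}(u_k+iu_k'), \tag{12}
$$

where $u_k$ and $u_k'$ are real and lie in the eigenspace. We choose $\beta_k$ so that $\int(u_k+iu_k')^2\ge0$. Then $u_k\perp u_k'$ and $\|u_k\|\ge\|u_k'\|$.

**Lemma.** *For every pulse and every $k\le K$,*

$$
\frac{\overline W}{\Delta}\ge\iint\big[1-G(\lambda-\lambda')\big]\,d\sigma(\lambda)\,d\sigma(\lambda'),\qquad \frac{\overline W}{\Delta}\ge2\|u_k'\|^2. \tag{13}
$$

*Proof.* The function $\Psi^*(T-t)$ solves the Schrödinger equation for the mirrored field $\epsilon(T-t)$. The propagator $U_{\rm m}$ of that field therefore satisfies

$$
U_{\rm m}\psi^*=\Psi_0. \tag{14}
$$

The echo ends in the state $U_{\rm m}e^{-iH_0s}\psi$. By unitarity, its overlap with $\Psi_0$ is

$$
g(s)=\langle\psi^*|e^{-iH_0s}|\psi\rangle=\int e^{-i\lambda s}d\rho(\lambda),\qquad \rho(B)=\langle\psi^*|\Pi(B)|\psi\rangle .
$$

Every state orthogonal to $\Psi_0$ has energy at least $E_0+\Delta$, so $W[\epsilon_s]\ge\Delta(1-|g(s)|^2)$.

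Complex conjugation commutes with $\Pi(B)$. The Cauchy-Schwarz inequality then gives $|\rho(B)|\le\sigma(B)$ for all $B$, and hence

$$
\frac1M\sum_s|g(s)|^2=\iint\frac1M\sum_se^{-i(\lambda-\lambda')s}\,d\rho(\lambda)\,d\rho^*(\lambda')\le\iint G(\lambda-\lambda')\,d\sigma(\lambda)\,d\sigma(\lambda').
$$

This proves the first inequality. For the second, Eq. (12) gives $|\rho(\{E_k\})|=p_k-2\|u_k'\|^2$. The rest of the spectrum contributes at most $1-p_k$ to $|g(s)|$. Thus $1-|g(s)|^2\ge1-|g(s)|\ge2\|u_k'\|^2$. ∎

*Proof of Theorem 1.* Put $X_\pm=\int\max\{\pm(\lambda-E),0\}\,d\sigma(\lambda)$ and $X=X_++X_-$. Then $W-\Omega=X_+-X_-$, while the first term of $\mathcal R$ equals $X$. The bound $\mathcal C\le\mathcal R$ follows, and $\mathcal C\ge\mathcal R/2$ is equivalent to

$$
3X_-\le X_++a\,h_T^2+b\,\overline W. \tag{15}
$$

Let $q_<=\sum_{k<K}p_k$ be the population below the target, and let $q_>$ be the population above $E_0+\Lambda$. These satisfy

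$$
X_-\le\Omega\,q_<,\qquad X_+\ge(\Lambda-\Omega)\,q_>. \tag{16}
$$

The density term prevents a single lower level from holding all the population. Take $k<K$ with $p_k>0$, and let $\hat u_k=u_k/\|u_k\|$. By the Lemma,

$$
\|\psi-e^{i\beta_k}\hat u_k\|^2=2(1-\|u_k\|)\le2(1-\|u_k\|^2)\le2(1-p_k)+\overline W/\Delta .
$$

Equation (7) and the triangle inequality give $h_0\le h_T+\|\psi-e^{i\beta_k}\hat u_k\|$. Squaring and using $(x+y)^2\le2x^2+2y^2$, we obtain

$$
1-p_k\ge\frac{h_0^2}{4}-\frac{h_T^2}{2}-\frac{\overline W}{2\Delta}. \tag{17}
$$

The echo term prevents the population from being shared among levels. The integrand in (13) is nonnegative, so we may keep only $\lambda=E_k$ with $k<K$, and $\lambda'\le E_0+\Lambda$ with $\lambda'\ne E_k$. For these pairs $\gamma\le|\lambda-\lambda'|\le\Lambda$, which gives

$$
\frac{\overline W}{\kappa\Delta}\ge\sum_{k<K}p_k\,(1-p_k-q_>)\ge q_<\Big(\frac{h_0^2}{4}-\frac{h_T^2}{2}-\frac{\overline W}{2\Delta}-q_>\Big).
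$$

Since $q_<\le1$ and $\kappa\le1$, it follows that

$$
q_<\le\frac{1}{h_0^2}\Big(4q_>+2h_T^2+\frac{6\overline W}{\kappa\Delta}\Big). \tag{18}
$$

Multiplying by $3\Omega$ and using (16) and (9) proves (15), and hence (10).

Equation (11a) follows from $\gamma(1-F)\le X\le2\mathcal C$.

For the density, note that $\|e^{iE(t-T)}\Psi(t)-\psi\|\le2\sqrt{1-F}$ for all $t\ge T$. By (7) and the Cauchy-Schwarz inequality,

$$
h\big(n(t),n_{\rm tg}\big)^2\le\big(h_T+2\sqrt{1-F}\big)^2\le\Big(\frac1a+\frac4\gamma\Big)\big[a\,h_T^2+\gamma(1-F)\big].
$$

The square bracket is at most $2\mathcal C$, and $a\ge3\gamma$ because $h_0^2\le2$. This gives (11b), with $26/3$ in place of 9.

For the current, write $e^{-i\beta_K}\psi=u_K+\xi$ with $\xi=iu_K'+\eta$, where $\eta$ is orthogonal to the target level. Then

$$
\|\eta\|_*^2\le X+2\Omega(1-F)\le3\Omega X/\gamma. \tag{19}
$$

The Lemma and (9) also give $\|u_K'\|_*^2\le\Omega\overline W/\Delta\le b\overline W$. Hence $\|\xi\|_*^2\le3\Omega\mathcal R/\gamma\le6\Omega\mathcal C/\gamma$.

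At a later time the state is, up to a phase, $\psi_t=u_K+\xi_t$ with $\xi_t=e^{-i(H_0-E)(t-T)}\xi$. Both norms of $\xi_t$ are constant. As $u_K$ is real,

$$
{\rm Im}\,(\psi_t^*\nabla_1\psi_t)={\rm Im}\,(\xi_t^*\nabla_1u_K+\psi_t^*\nabla_1\xi_t).
$$

Using antisymmetry, (A2) and $\|u_K\|_*^2\le2\Omega$, we find

$$
\int|\mathbf j|\,d\mathbf r\le N\big(\|\xi\|\,\|\nabla_1u_K\|+\|\nabla_1\xi_t\|\big)\le(1+\sqrt2)\,c\sqrt N\,\|\xi\|_* .
$$

Since $6(1+\sqrt2)^2<36$, this proves (11c). ∎

A useful cost must also be small for every good pulse. The next result shows that this is so.

**Theorem 2.** *In the setting of Theorem 1, let $\Phi$ be a real normalized eigenfunction with energy $E$ and density $n_{\rm tg}$. Put*

$$
\delta=\min_\beta\|\psi-e^{i\beta}\Phi\|_*,\qquad L=1+\frac c2\sqrt{\frac N\Omega}\int_0^T|\epsilon|\,dt .
$$

*Then*

$$
\mathcal C\le\big(1+a/\Omega+4bL^2\big)\,\delta^2. \tag{20}
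$$

*If $E$ is nondegenerate, then also $\mathcal C\ge\gamma\delta^2/(10\,\Omega)$.*

*Proof.* By (A2), $\|P\xi\|\le c\sqrt N\|\xi\|_*$. Equation (3) then gives $\frac{d}{dt}\|\xi\|_*\le\frac12c\sqrt N|\epsilon|\,\|\xi\|$ for any solution. Propagation through any part of the pulse, or of its mirror image, thus increases the energy norm by at most the factor $L$.

Write $\psi=e^{i\beta}\Phi+\zeta$ with $\|\zeta\|_*=\delta$. On the spectrum we have $|\lambda-E|\le\lambda-E_0+\Omega$, so $X=\langle\zeta|\,|H_0-E|\,|\zeta\rangle\le\delta^2$. Equation (7) gives $h_T^2\le\delta^2/\Omega$. With $\vartheta=2\beta-Es$, the vector

$$
e^{-iH_0s}\psi-e^{i\vartheta}\psi^*=e^{-iH_0s}\zeta-e^{i\vartheta}\zeta^*
$$

has energy norm at most $2\delta$. By (14), the final state of the echo is therefore within $2L\delta$ of $e^{i\vartheta}\Psi_0$ in that norm. Because $H_0-E_0$ annihilates $\Psi_0$, we get $W[\epsilon_s]\le4L^2\delta^2$. Inserting these bounds into $\mathcal C\le\mathcal R$ proves (20).

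If $E$ is nondegenerate, Eq. (19) gives

$$
\delta^2\le\|\eta\|_*^2+2\Omega(1-\sqrt F)^2\le5\Omega X/\gamma\le10\,\Omega\,\mathcal C/\gamma. \qquad ∎
$$

In particular, $\mathcal C=0$ if and only if $\psi$ is, up to a phase, a real eigenfunction with energy $E$ and density $n_{\rm tg}$. We now show that actual pulses approach this minimum for an allowed transition. The construction is the usual $\pi$ pulse, justified by averaging as in Ref. [18]. We include a proof because we need convergence in the energy norm in the presence of a continuum.

**Theorem 3.** *In the setting of Theorem 2, suppose that $\Pi(\{E\})\mu\Psi_0=m\Phi$ with $m>0$, that $E+\Omega$ is not an eigenvalue, and that $\mu^2\Psi_0$ and $\mu^2\Phi$ are square integrable. Let $f\ge0$ be smooth and supported in $(0,1)$, with $\int f=\pi/m$. Then the pulses $\epsilon(t)=T^{-1}f(t/T)\cos\Omega t$ satisfy $\mathcal C\to0$ as $T\to\infty$. Consequently*

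$$
\Omega=\inf_{T,\,\epsilon}\big\{W[\epsilon]+a\,h_T^2+b\,\overline W\big\}. \tag{21}
$$

*Proof.* Let $z$ be nonreal, and let $\zeta$ and $\mu\zeta$ be square integrable. Differentiating the identity $e^{-iA\mu}(H_0-z)^{-1}e^{iA\mu}=(H_0+AP+NA^2/2-z)^{-1}$ at $A=0$ shows that $\xi=(H_0-z)^{-1}\zeta$ obeys

$$
\mu\xi=(H_0-z)^{-1}(\mu\zeta-iP\xi)\in D(H_0). \tag{22}
$$

In particular, $\mu\Psi_0$ and $\mu\Phi$ lie in $D(H_0)$.

Put $\theta=\frac m2\int_0^{t/T}f$ and $\Psi_{\rm a}=\cos\theta\,e^{-iE_0t}\Psi_0+i\sin\theta\,e^{-iEt}\Phi$. This function starts at $\Psi_0$ and ends at $\Phi$ up to a phase. Direct substitution gives

$$
[i\partial_t-H(t)]\Psi_{\rm a}=\frac1T\sum_{l=1}^4f_l(t/T)\,e^{-iz_lt}\zeta_l .
$$

Here $f_1=f_2=\frac12f\cos\theta$ and $f_3=f_4=\frac i2f\sin\theta$, and the pairs $(z_l,\zeta_l)$ are

$$
(E,\ \mu\Psi_0-m\Phi),\quad(E_0-\Omega,\ \mu\Psi_0),\quad(E_0,\ \mu\Phi-m\Psi_0),\quad(E+\Omega,\ \mu\Phi).
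$$

In each case $\Pi(\{z_l\})\zeta_l=0$. For $y>0$ let $\xi_l=(H_0-z_l-iy)^{-1}\zeta_l$. The spectral theorem and dominated convergence give $y\|\xi_l\|_*\to0$ as $y\to0$.

Now add $T^{-1}\sum_lf_l\,e^{-iz_lt}\xi_l$ to $\Psi_{\rm a}$. This correction vanishes at $t=0$ and $t=T$, and it changes the residual to

$$
\frac1T\sum_le^{-iz_lt}\Big[-iyf_l\,\xi_l+\frac1T\big(if_l'\,\xi_l+ff_l\cos(\Omega t)\,\mu\xi_l\big)\Big].
$$

Since $\int|\epsilon|\le\pi/m$, the factor $L$ is bounded uniformly in $T$. Duhamel's formula yields

$$
\delta\le{\rm const}\sum_l\Big[y\|\xi_l\|_*+\frac{\|\xi_l\|_*+\|\mu\xi_l\|_*}{T}\Big],
$$

with a constant independent of $T$ and $y$. All norms are finite by (22). Letting first $T\to\infty$ and then $y\to0$ shows that $\delta\to0$. Theorem 2 gives $\mathcal C\to0$, and Theorem 1 gives $\mathcal C\ge0$ for all pulses. ∎

The new target fits the usual QOCT scheme. Consider maximizing $-\mathcal C-\int\alpha(t)\epsilon^2dt$, and let $\Psi_s$ be the state driven by $\epsilon_s$. Formal variation introduces multipliers $\chi$ and $\chi_s$, which are propagated backwards in the fields $\epsilon$ and $\epsilon_s$ from

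$$
\chi(T)=-\Big[H_0-E_0+\frac aN\sum_i\Big(1-\sqrt{\frac{n_{\rm tg}(\mathbf r_i)}{n(\mathbf r_i,T)}}\Big)\Big]\psi,\qquad \chi_s(2T+s)=-\frac bM(H_0-E_0)\Psi_s(2T+s). \tag{23}
$$

Each value $\epsilon(t)$ occurs twice in every echo, so the field equation reads

$$
\alpha(t)\epsilon(t)=-{\rm Im}\Big\{\langle\chi|\mu|\Psi\rangle_t+\sum_s\big[\langle\chi_s|\mu|\Psi_s\rangle_t+\langle\chi_s|\mu|\Psi_s\rangle_{2T+s-t}\big]\Big\}. \tag{24}
$$

Within TDDFT one would instead use the last form of (4) with the Kohn-Sham adjoint equations of Ref. [5].

We close this section with three remarks. First, all echoes share their initial stage. For $M=2$, one evaluation of $\mathcal C$ takes three propagations of length $T$ and one field-free propagation of length $\pi/\Lambda$.

Second, choosing the weights requires only an upper bound on $\Omega$ and lower bounds on $\gamma$ and $h_0$. To evaluate the bounds (11) for a given pulse, one also needs $\Omega$ or a lower bound on it.

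Third, the condition on $a$ is within a factor of two of the best possible. For $K=1$, the zero pulse has $\mathcal C=ah_0^2-\Omega$ and $\mathcal R=ah_0^2+\Omega$, so (10) forces $a\ge3\Omega/h_0^2$.

## III. Applications

We now compare the functionals (1) and (8) in three systems. The counterexamples show which final states a functional accepts as optimal. They do not assert that a particular optimization run will produce those states.

### A. 1D asymmetric quantum well

Let $\phi_0>0$ and $\phi_1$ be the two lowest real eigenfunctions of the double well

$$
V(x)=\frac{x^4}{64}+\frac{x^3}{256}-\frac{x^2}{4}.
$$

The first target of KCM is the density of $(\phi_0+\phi_1)/\sqrt2$. This state is real, so it is a global maximum of (1) for every $w_c$. Yet after a time $\pi/\Delta$ its density has become $(\phi_0-\phi_1)^2/2$. The current vanishes only because the oscillation is at a turning point. The echo does detect the superposition: by (13), any pulse that prepares it has $\overline W\ge\kappa\Delta/2$.

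For the stationary target $n_{\rm tg}=\phi_1^2$, we have $\Omega=\Delta$ and $h_0^2=2-2\int\phi_0|\phi_1|\,dx>0$. Theorems 1 and 2 apply, including the two-sided comparison with $\delta^2$. If $x_0$ is the single node of $\phi_1$, then

$$
\langle\phi_0|x|\phi_1\rangle=\int(x-x_0)\,\phi_0\phi_1\,dx\ne0,
$$

because the integrand has one sign. Theorem 3 therefore applies as well, provided $2E_1-E_0$ is not an eigenvalue.

### B. 2D hydrogen: transition $1s\to2p_x$

For $V=-(1+r^2)^{-1/2}$ the target orbital is $\phi=R(r)\cos\varphi/\sqrt\pi$, with $R\ge0$. It belongs to a degenerate level, and the spectrum has a continuum.

The state $|\phi|$ has the same density, current and mean energy as $\phi$, so it is a global maximum of (1). Being even under inversion, it is orthogonal to both $2p$ orbitals. Thus $n$ and $\mathbf j$ at one instant do not determine even a one-electron wavefunction when nodes are present.

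The density of this state does not persist. Its ground-state population $p_0=(\int\Psi_0|\phi|)^2$ is positive. In the charge contained in a disk $B$, the interference between $\Psi_0$ and the remainder of the state averages to zero over long times, because of the gap. The mean charge is therefore at least $p_0\int_B\Psi_0^2$. For a small disk centered on the nodal line, this exceeds $\int_Bn_{\rm tg}$.

Since $|\phi|$ is real, an echo with zero delay does not distinguish it from $\phi$ either. This is why a second delay is needed.

Theorem 1 excludes such states with explicit weights. The centrifugal barrier grows with the magnitude of the angular momentum, so every level below $2p$ has angular momentum zero and a radial density $n$. The Cauchy-Schwarz inequality in $r$ gives

$$
\int\sqrt{n\,n_{\rm tg}}\,d\mathbf r\le\frac{1}{\sqrt2\,\pi}\int_0^{2\pi}|\cos\varphi|\,d\varphi=\frac{2\sqrt2}{\pi}.
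$$

Hence $h_0^2\ge2-4\sqrt2/\pi>0.199$. The bounds (10) and (11) then hold for every pulse with

$$
\Lambda=62\,\Omega,\qquad a=31\,\Omega,\qquad b=\frac{91\,\Omega}{\kappa\Delta}. \tag{25}
$$

### C. Two electrons on a ring

One might try to repair (1) by imposing it throughout a field-free interval after the pulse, and by fixing the energy as well. This already fails for two noninteracting electrons.

**Proposition.** *On a ring of circumference $2\pi$, let $0<\tau<2\pi$. There are a real singlet eigenstate and a second singlet state with the same mean energy such that both have uniform density and zero current for $0\le t\le\tau$. The second state later develops a density wave, whose contrast can be made arbitrarily close to one.*

*Proof.* Choose $t_*\in(\tau,2\pi)$ and a smooth, real, even function $Y$ with $\int Y^2=1$. Take its support so narrow that the convolution $(Y*Y)(t-t_*)$ is supported in $(\tau,2\pi)$. Define

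$$
Q(t)=\sum_{k\in\mathbb Z}(-1)^k(Y*Y)(t-t_*-2\pi k)=\sum_{l\in\mathbb Z}Q_l\,e^{-i(l+1/2)t}.
$$

Then $Q=0$ on $[0,\tau]$. The coefficients are $Q_l=\hat Y(l+\frac12)^2e^{i(l+1/2)t_*}/2\pi$, where the Fourier transform $\hat Y$ is real and even. They decay rapidly and satisfy $|Q_l|=|Q_{-l-1}|$ and $\sum_l|Q_l|=Q(t_*)=1$.

Let $e_l=e^{ilx}/\sqrt{2\pi}$. For $Q_l\ne0$, put $v_l=(e_l+e_{l+1}Q_l/|Q_l|)/\sqrt2$. Under free evolution this orbital has density

$$
\frac1{2\pi}\Big[1+{\rm Re}\Big(\frac{Q_l}{|Q_l|}\,e^{ix-i(l+1/2)t}\Big)\Big],
$$

and its current is $l+\frac12$ times its density.

Set $\Gamma_0=\sum_l|Q_l|\,|v_l\rangle\langle v_l|$ and $\mathcal E={\rm Tr}(-\partial_x^2\,\Gamma_0)$. For integers $J>k>\sqrt{\mathcal E}$, define

$$
\Gamma=(1-q)\Gamma_0+\frac q2\big(|e_J\rangle\langle e_J|+|e_{-J}\rangle\langle e_{-J}|\big),\qquad q=\frac{k^2-\mathcal E}{J^2-\mathcal E}.
$$

Let $\nu_i$ and $\varphi_i$ be the eigenvalues and eigenfunctions of $\Gamma$. The singlet with spatial part $\sum_i\sqrt{\nu_i}\,\varphi_i(x_1)\varphi_i(x_2)$ has one-particle density matrix $2\Gamma$ and mean energy $k^2$. Summing over $l$ gives

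$$
n(x,t)=\frac{1+(1-q)\,Q(t)\cos x}{\pi},\qquad j(x,t)=-\frac{(1-q)\,\dot Q(t)\sin x}{\pi}. \tag{26}
$$

On $[0,\tau]$ these equal the density and current of the eigenstate proportional to $\cos k(x_1-x_2)$, whose energy is also $k^2$. At $t_*$ the contrast is $1-q$, which tends to one as $J\to\infty$. ∎

Enlarging the ring rescales time by the square of its radius. Hence no field-free window of fixed length can guarantee stability for all systems, whatever functional of the energy, density and current is used. Theorem 1 avoids this obstruction by using the response to the mirrored pulse.

## IV. Conclusions

We have constructed an explicit density functional whose value controls how far a driven many-electron system is from a stationary excited state. It replaces the numerically observed one-electron stabilization of Ref. [7] by bounds that hold for interacting electrons and at all later times. It needs no wavefunction, transverse current, truncation of the spectrum or long-time average. Under the conditions of Theorem 3, its minimization also yields the exact excitation energy.

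The results require time-reversal symmetry and a nondegenerate ground state. They concern the value of the cost and do not show that an iterative algorithm reaches its global minimum. We have not tested the functional numerically.

The bounds also refer to the exact density. A uniform error $\varepsilon_\mu$ in the dipole moment changes $W+b\overline W$ by at most $(1+2b)\,\varepsilon_\mu\int|\dot\epsilon|\,dt$, and $b$ can be large when only two delays are used. Adiabatic exchange-correlation approximations are known to describe resonant driving poorly [19], so their performance with this target remains to be assessed.
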